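# Non-integral variations of Hodge structure by doubling a one-holed torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi and Lam proved that in every genus $g\ge2$ infinitely many curves carry a discrete and faithful rank two local system which is a complex direct factor of a $\mathbb Q$-variation of Hodge structure, and whose traces have prescribed primes in their denominators. We give a short proof using two explicit rational matrices and textbook hyperbolic geometry. Our local systems are themselves $\mathbb Q$-variations. A second pair of matrices shows that the trace ring can be prescribed exactly.

## 1. Introduction

A $\mathbb Q$VHS is a polarized pure variation of Hodge structure with rational coefficients. It is *non-integral* if its monodromy preserves no lattice. The *trace ring* of a local system is the ring generated by the traces of its monodromy.

Let $S$ be a finite set of primes. Following [BL, Definition 1.5], an irreducible complex local system has *property $(\widetilde P_S)$* if it has trivial determinant, its trace ring contains $\mathbb Z[S^{-1}]$, and it is a complex direct factor of an irreducible $\mathbb Q$VHS. It has *property $(P_S)$* if moreover its trace ring equals $\mathbb Z[S^{-1}]$.

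### Previous results

The main theorem of Baldi and Lam is the following.

> **Theorem** [BL, Theorem 1.6]. For every $g\ge2$ and every non-empty finite set $S$ of primes, infinitely many non-isomorphic smooth projective complex curves of genus $g$ support a rank two local system with property $(\widetilde P_S)$ and with discrete and faithful monodromy.

Their Theorem 1.2 adds that the monodromy is Zariski dense in $\mathrm{SL}_2$ and that the adjoint local system underlies a non-integral $\mathbb Q$VHS. They obtain the stronger property $(P_S)$ for four-punctured spheres [BL, Theorem 1.8], and ask about exact trace rings for other surfaces [BL, Question 5.3].

Their proof of the theorem is the only one I know of. It uses Kabaya's parametrization [K] of the $\mathrm{PSL}_2$-character variety and his description of the Teichmüller component, and it follows fields of definition through his gluing algorithm. It then lifts to $\mathrm{SL}_2$, passes to a finite cover with rational traces, constructs a quaternion algebra, splits it over an imaginary quadratic field, and pushes the resulting variation forward.

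Cocompact Fuchsian groups in $\mathrm{SL}_2(\mathbb Q)$ are much older. Takeuchi [T] obtained them by approximation; see also Waterman and Maclachlan [WM]. Vinberg [V] constructed infinitely many commensurability classes of them, starting from reflection groups of quadrilaterals in $\mathrm O(2,1)$. Recently Hu and Zuo [HZ] applied slit surgery to a rational Fuchsian group to obtain non-integral $\mathbb Q$VHS of rank two. Their examples are non-discrete ($g\ge3$), or discrete but not uniformizing ($g\ge4$). None of these results is used below.

### What is new

Let $\mathbb H$ be the upper half-plane. We say that $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ *uniformizes* $X$ if it acts freely and properly discontinuously on $\mathbb H$ and $X\cong\Gamma\backslash\mathbb H$. In particular $-1\notin\Gamma$. The inclusion $\pi_1(X)=\Gamma\subset\mathrm{SL}_2(\mathbb C)$ is then a local system with trivial determinant and with discrete and faithful monodromy.

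**Theorem A.** *Let $g\ge2$ and let $S$ be a non-empty finite set of primes. Infinitely many non-isomorphic smooth projective curves of genus $g$ are uniformized by Zariski dense subgroups $\Gamma\subset\mathrm{SL}_2(\mathbb Q)$ whose trace ring contains $\mathbb Z[S^{-1}]$. The local system $\mathbb V$ with fibre $\mathbb Q^2$ is an irreducible non-integral $\mathbb Q$VHS, and $\operatorname{ad}\mathbb V$ also underlies a non-integral $\mathbb Q$VHS.*

This contains Theorems 1.2 and 1.6 of [BL]. The main contribution of this note is its proof, given in §§2–3.

The idea is that a hyperbolic one-holed torus has free fundamental group, so there is no equation to solve in choosing rational generators $A,B$. The matrix $Z=ABA^{-1}B^{-1}+1$ is then rational, and it acts as a glide reflection along a lift of the boundary. So $A,B,ZAZ^{-1},ZBZ^{-1}$ generate a closed surface group in $\mathrm{SL}_2(\mathbb Q)$.

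This argument needs no coordinates on Teichmüller space, no lifting theorem, no quaternion algebra and no descent. It also avoids the approximation argument, or the passage from $\mathrm O(2,1)$ to $\mathrm{SL}_2(\mathbb Q)$, that a proof through [T] or [V] would involve.

The same construction gives the exact trace ring, with a little more algebra.

**Theorem B.** *The theorem of Baldi and Lam holds with $(P_S)$ in place of $(\widetilde P_S)$, again for uniformizing local systems.*

This gives the infinitude asked for in [BL, Question 5.3] for closed surfaces of every genus $g\geq 2$ and the field $\mathbb Q$. It is proved in §4, which is not needed for Theorem A.

Doubling a surface along its boundary is classical. Dymara and Januszkiewicz [DJ] also build surface group representations in $\mathrm{SL}_2(\mathbb Q)$ by gluing, for a different purpose. The use of a symmetric one-parameter family in §4 is in the spirit of [V].

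## 2. Doubling a one-holed torus

Call $A,B\in\mathrm{SL}_2(\mathbb R)$ a *crossed pair* if there are pairwise disjoint closed arcs $I_1,I_2,I_3,I_4$, in this cyclic order on $\mathbb R\cup\{\infty\}$, such that

- $A$ maps the complement of $I_1$ onto the interior of $I_3$;
- $B$ maps the complement of $I_2$ onto the interior of $I_4$.

We use three textbook facts.

**(H1)** For a crossed pair, let $D$ be $\mathbb H$ with the four open half-planes facing the arcs $I_j$ removed. Then $A,B$ freely generate a group acting freely and properly discontinuously on $\mathbb H$. The quotient is $D$ with opposite sides identified by $A$ and $B$. This is Poincaré's polygon theorem for a polygon without vertices [Be, §9.8].

**(H2)** Each end of a complete oriented hyperbolic surface of finite topological type and negative Euler characteristic is a cusp or a funnel, according as a loop around it has parabolic or hyperbolic holonomy. A funnel is cut off by a simple closed geodesic [Bo, Chapter 2].

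**(H3)** Gluing two compact hyperbolic surfaces by an isometry of their geodesic boundaries gives a closed hyperbolic surface. The universal cover of a closed hyperbolic surface is isometric to $\mathbb H$ [Bu, Chapter 1].

As usual, a real matrix of negative determinant acts on $\mathbb H$ by the isometry $z\mapsto(a\bar z+b)/(c\bar z+d)$.

**Lemma.** *Let $A,B$ be a crossed pair and put $C=ABA^{-1}B^{-1}$. Let $Z$ be a real matrix with $ZC=CZ$ and $\det Z<0$. For every $g\ge2$ there is a subgroup*
$$\Gamma\subset\langle A,\ B,\ ZAZ^{-1},\ ZBZ^{-1}\rangle$$
*which contains $A$, is Zariski dense in $\mathrm{SL}_2$, and uniformizes a smooth projective curve of genus $g$.*

*Proof.* Put $F=\langle A,B\rangle$. By (H1), $F\backslash\mathbb H$ is topologically a square with its corners removed and its opposite sides identified. So it is a torus with one end, and a loop around the end represents a conjugate of $C^{\pm1}$.

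Since $\det Z<0$, the matrix $Z$ has real eigenvalues of opposite signs. In a positively oriented eigenbasis for $Z$, the matrix $C\ne\pm1$ is also diagonal, and $Z$ acts by $z\mapsto-s\bar z$ with $s>0$. Thus $C$ is hyperbolic, and $Z$ preserves the axis $L$ of $C$ and exchanges its two sides.

By (H2), the end is a funnel. Cutting it off leaves a compact one-holed torus $T$ with geodesic boundary. The preimage of $T$ in $\mathbb H$ is a convex region $U$, and $L$ is one of the boundary lines of $U$, with stabilizer $\langle C\rangle$ in $F$.

The region $ZU$ lies on the other side of $L$. Its quotient by $ZFZ^{-1}$ is a second one-holed torus $T'$. As $ZCZ^{-1}=C$, both tori have boundary $\langle C\rangle\backslash L$. Glue them by the identity of this circle. By (H3), the result is a closed oriented hyperbolic surface $X_2$ of genus two, and the local isometry $U\cup ZU\to X_2$ extends to a universal covering $\mathbb H\to X_2$. By van Kampen's theorem,
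$$\pi_1(X_2)=\langle a,b,a',b'\mid [a,b]=[a',b']\rangle,$$
where the generators act on $\mathbb H$ as $A,B,ZAZ^{-1},ZBZ^{-1}$.

These four matrices satisfy the relation in $\mathrm{SL}_2(\mathbb R)$ itself, again because $ZCZ^{-1}=C$. They therefore define a homomorphism $\pi_1(X_2)\to\mathrm{SL}_2(\mathbb R)$ inducing the deck action. Hence it is injective, and its image uniformizes $X_2$.

Map $\pi_1(X_2)$ onto $\mathbb Z/(g-1)$ by $b\mapsto1$ and $a,a',b'\mapsto0$. Let $\Gamma$ be the kernel, viewed as a group of matrices. It uniformizes an unramified cover of $X_2$ of degree $g-1$. This cover is a compact Riemann surface of Euler characteristic $-2(g-1)$, hence a smooth projective curve of genus $g$.

Finally, $\Gamma$ contains the free group $\langle A,B^{g-1}\rangle$ of rank two. A proper algebraic subgroup of $\mathrm{SL}_2$ has dimension at most two, so it is virtually solvable. Therefore $\Gamma$ is Zariski dense. ∎

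## 3. Proof of Theorem A

Let $N$ be the product of the primes in $S$, and let $n\ge4$ be a multiple of $N$.

**The group.** Put
$$A=\begin{pmatrix}n&0\\0&1/n\end{pmatrix},\qquad B=\begin{pmatrix}2&3\\1&2\end{pmatrix}.$$
Then $Az=n^2z$ and $Bz=2-1/(z+2)$. So $A,B$ is a crossed pair, with arcs
$$I_1=[-1/n,\,1/n],\qquad I_2=[-3,-1],\qquad I_3=\{|z|\ge n\}\cup\{\infty\},\qquad I_4=[1,3].$$
The commutator is
$$C=\begin{pmatrix}4-3n^2&6n^2-6\\2n^{-2}-2&4-3n^{-2}\end{pmatrix}.$$
The rational matrix $Z=C+1$ commutes with $C$, and
$$\det Z=2+\operatorname{tr}C=10-3n^2-3n^{-2}<0.$$
The Lemma gives a Zariski dense group $\Gamma_n\subset\mathrm{SL}_2(\mathbb Q)$ which contains $A$ and uniformizes a curve $Y_n$ of genus $g$. Let $\mathbb V$ be the corresponding local system with fibre $\mathbb Q^2$. By Zariski density, it is irreducible even over $\mathbb C$.

**The variation.** We use the tautological weight one variation on $\mathbb H$. For $z\in\mathbb H$ and $v,w\in\mathbb C^2$, put
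$$v_z=\begin{pmatrix}z\\1\end{pmatrix},\qquad \mathcal F^1_z=\mathbb C\,v_z,\qquad \psi(v,w)=v_2w_1-v_1w_2. \tag{1}$$
The line $\mathcal F^1_z$ depends holomorphically on $z$, and $i\psi(v_z,\bar v_z)=2\operatorname{Im}z>0$. Griffiths transversality is automatic for a two-step filtration. Every $\gamma\in\mathrm{SL}_2(\mathbb R)$ preserves $\psi$ and carries $\mathcal F^1_z$ to $\mathcal F^1_{\gamma z}$. So (1) descends to a polarized real variation on any curve uniformized by a subgroup of $\mathrm{SL}_2(\mathbb R)$.

Since $\Gamma_n$ and $\psi$ are rational, $\mathbb V$ is a $\mathbb Q$VHS. Hence so is $\operatorname{Sym}^2\mathbb V$, whose local system is $\operatorname{ad}\mathbb V$.

**The traces.** The trace ring $R_n$ of $\Gamma_n$ contains $\operatorname{tr}A-n=1/n$, so it contains $\mathbb Z[S^{-1}]$. The traces of $A$ on $\mathbb V$ and $\operatorname{ad}\mathbb V$ are $n+n^{-1}$ and $n^2+1+n^{-2}$. Neither is an integer, so both variations are non-integral.

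**Infinitely many curves.** Isomorphic curves have conjugate uniformizing groups in $\mathrm{PSL}_2(\mathbb R)$, and hence the same traces up to sign. So $R_n$ depends only on the isomorphism class of $Y_n$. Each $R_n$ inverts only finitely many primes, since $\Gamma_n$ lies in a group generated by four elements of $\mathrm{SL}_2(\mathbb Q)$. But any given prime $p$ is inverted in $R_{4Np}$. So the curves $Y_n$ fall into infinitely many isomorphism classes. ∎

This completes the proof of the theorem of Baldi and Lam.

## 4. The exact trace ring: proof of Theorem B

In §3, inverting $Z$ may introduce primes outside $S$. We avoid this by choosing a crossed pair with $\operatorname{tr}A=\operatorname{tr}B=\operatorname{tr}AB$.

Keep $N$ as above and put $R=\mathbb Z[1/N]=\mathbb Z[S^{-1}]$. For an integer $k\ge1$, let $x=3+N^{-k}$.

**The pair.** Define $\lambda>1$ by $\lambda+\lambda^{-1}=x$, and put
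$$q=\frac{x}{\sqrt{x+2}},\qquad A=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}\lambda^{-1/2}&0\\0&\lambda^{1/2}\end{pmatrix}\begin{pmatrix}q&q^2-1\\1&q\end{pmatrix}.$$
Since $\lambda^{1/2}+\lambda^{-1/2}=\sqrt{x+2}$, we have $\operatorname{tr}A=\operatorname{tr}B=\operatorname{tr}AB=x$.

From $x>3$ we get $x^2-4>x+2$, so
$$q>\frac{x}{\sqrt{x^2-4}}=\frac{\lambda^2+1}{\lambda^2-1}.$$
Equivalently, $(q+1)/\lambda^2<q-1$. Choose $u$ strictly between these last two numbers. We have $Az=\lambda^2z$ and $Bz=\lambda^{-1}\bigl(q-1/(z+q)\bigr)$. So $A,B$ is a crossed pair, with arcs
$$I_1=[-u,\ u/\lambda],\qquad I_2=[-q-1,\ -q+1],$$
$$I_3=(\mathbb R\cup\{\infty\})\setminus(-\lambda^2u,\ \lambda u),\qquad I_4=[(q-1)/\lambda,\ (q+1)/\lambda].$$

**The trace ring.** The polarized Cayley–Hamilton identity for $2\times2$ matrices reads
$$AB+BA=(\operatorname{tr}A)B+(\operatorname{tr}B)A+\operatorname{tr}AB-\operatorname{tr}A\operatorname{tr}B.$$
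With $M=A+B+1-x$, we therefore have
$$A^2=xA-1,\qquad B^2=xB-1,\qquad AB+BA=xM.$$
These relations show that
$$\mathcal O=R+RA+RB+RAB$$
is a ring. All its elements have trace in $R$. It is stable under the adjugate $m\mapsto m^*=\operatorname{tr}m-m$. So any $m\in\mathcal O$ with $\det m\in R^\times$ is a unit of $\mathcal O$. In particular $A$ and $B$ are units.

Put $Z=(C+1)/x$. It commutes with $C$. Since $C+1=(AB+BA)(BA)^{-1}$, we have $Z=M(BA)^{-1}\in\mathcal O$. Using
$$\det(A+B)=2+\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}AB=2+x^2-x,$$
we find
$$\det Z=\det M=(2+x^2-x)+2x(1-x)+(1-x)^2=3-x=-N^{-k}.$$
Thus $Z$ is a unit of $\mathcal O$ with negative determinant.

The Lemma now gives a Zariski dense group $\Gamma\subset\mathcal O^\times\cap\mathrm{SL}_2(\mathbb R)$ which contains $A$ and uniformizes a curve $Y'_k$ of genus $g$. Let $\rho$ be its rank two complex local system. The trace ring of $\rho$ lies in $R$ and contains $\operatorname{tr}A-3=N^{-k}$. So it equals $R$.

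**The variation.** We use the standard construction for quaternionic Shimura curves. Since $A$ is diagonal and non-scalar, and both off-diagonal entries of $B$ are non-zero, $1,A,B,AB$ is a basis of $M_2(\mathbb R)$. Hence $E=\mathbb Q\,\mathcal O$ is a $\mathbb Q$-form of $M_2(\mathbb R)$. The group $\Gamma$ acts on $E$ by left multiplication.

The trace-zero elements of $E$ are dense among the real trace-zero matrices. So we may choose $\mu\in E$ with $\operatorname{tr}\mu=0$ and $\det\mu>0$. After replacing $\mu$ by $-\mu$ if necessary,
$$\mu=c\,hJh^{-1},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad c>0,\quad h\in\mathrm{SL}_2(\mathbb R).$$
The bilinear form $\Psi(m,m')=\operatorname{tr}(\mu\, m^*m')$ is rational on $E$. Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. From $Jm^*=m^{\mathsf T}J$ and $\psi(v,w)=v^{\mathsf T}Jw$ we get
$$\Psi(m,m')=c\operatorname{tr}\bigl((mh)^{\mathsf T}J\,(m'h)\bigr)=c\sum_{j=1}^2\psi(mhe_j,\,m'he_j).$$
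So $m\mapsto(mhe_1,mhe_2)$ is a $\Gamma$-equivariant isomorphism from $(E\otimes\mathbb R,\Psi)$ onto two copies of $(\mathbb R^2,c\psi)$. Pulling back the filtration (1) makes $E$ a $\mathbb Q$VHS with complexification $\rho\oplus\rho$.

If the $\mathbb Q$-local system $E$ is irreducible, then $\rho$ has property $(P_S)$. Otherwise, let $W\subset E$ be a proper non-zero $\Gamma$-stable subspace. Since $\mathbb R^2$ is irreducible, $W\otimes\mathbb R\cong\mathbb R^2$. So $\Gamma$ preserves a $\mathbb Q$-form of $\mathbb R^2$. A positive multiple of the alternating form $\psi$ is rational on this two-dimensional space. Then (1) makes it an irreducible $\mathbb Q$VHS with complexification $\rho$, and again $\rho$ has property $(P_S)$.

**Infinitely many curves.** The element $A$ gives a closed geodesic on $Y'_k$ whose length $\ell_k$ satisfies $2\cosh(\ell_k/2)=3+N^{-k}$. These lengths are distinct and bounded. A closed hyperbolic surface has only finitely many closed geodesics of bounded length [Bu, §1.6], and isomorphic curves are isometric. So each isomorphism class contains $Y'_k$ for only finitely many $k$. ∎
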